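# Identification without Parallel Trends in Short Panels with Unrestricted Serial Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average treatment effect on the treated (ATT) in a panel with a fixed number of periods, when parallel trends may fail for every pre-treatment period. Untreated outcomes follow an interactive factor model. Existing identification results for this setting need instruments, several comparison cohorts, or restrictions on the serial dependence of the errors. We show that none of these is needed if the errors are independent of the loadings, the treatment effects and treatment status. With bounded loadings and overlap, the ATT is point identified whenever the post-treatment factor is an affine combination of the pre-treatment factors. The number of factors is unknown, the joint distribution of the errors over time is unrestricted, and effects may depend on the loadings in any way. Under a generic additional condition, the ATT remains identified with no linear factor structure at all. For the linear model with light-tailed errors, we give an estimator that is $\sqrt N$-consistent and asymptotically normal under a rank condition, and confidence intervals that have finite-sample coverage and shrink uniformly.

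## 1 Introduction

A difference-in-differences (DID) design recovers the ATT only if untreated outcomes move in parallel across groups. When this is in doubt, the researcher can test and select, at the risk of added bias (Roth 2022), or report bounds (Rambachan and Roth 2023). A third option is to model the violation with interactive factors. In a short panel this meets a basic difficulty. Factors and serially correlated errors both create dependence across periods, and serial correlation is the norm in DID applications (Bertrand et al. 2004).

Brown and Bu (2026) average the $2\times2$ DID estimators with weights that favor comparisons with small residual variance. Their estimator is consistent if some pre-treatment period has the same factors as the target period and a variance-separation condition holds. The first requirement excludes a linear trend, and the second limits the serial covariance of the errors. Their inference is pointwise. This leaves a more basic question. Can a short panel reveal the ATT with no valid base period, no instrument, and no restriction on how the errors depend over time?

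We show that it can. If the errors have the same distribution in both groups, they cancel from the ratio of the treated and control moment generating functions of the pre-treatment outcomes. The poles of this ratio in the complex plane therefore come from the loadings alone. We prove that two observationally equivalent models can extrapolate the pre-trend differently only along a direction in which the ratio has no poles. We then prove that, along such a direction, the two groups have the same distribution of loadings. The disagreement therefore cannot affect the ATT. With one factor and unrestricted unit effects, two pre-treatment periods suffice.

The main cost is independence. Brown and Bu assume only that the errors have conditional mean zero, so neither set of assumptions contains the other. We show that mean independence is not enough once serial dependence is unrestricted.

Earlier results for short panels separate factors from errors with additional information. Ahn et al. (2013), Callaway and Karami (2023), Brown and Butts (2025), and Fusejima and Ishihara (2025) allow serial correlation but rely on covariates or other instruments. Callaway and Tsyawo (2023) use several not-yet-treated cohorts. Imbens et al. (2021) use errors that are independent across blocks of periods, and Freyberger (2018) and Ishimaru (2026) use restrictions of this kind to handle nonlinear models. Arkhangelsky et al. (2021) and Athey and Imbens (2025) let the number of periods grow. Our model is closest to that of Bonhomme and Sauder (2011), who cancel independent errors from a ratio of characteristic functions. They need an instrument when the return to the latent trait changes over time.

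Our problem is also one of a confounder measured with error. Identification there usually requires a known error mechanism or a second proxy (Kuroki and Pearl 2014; Miao et al. 2018; Vollmer et al. 2026). Results without such information take the errors to be jointly normal or independent across equations (Reiersøl 1950; Schennach and Hu 2013; Kivva et al. 2023). We borrow two techniques. Gassiat et al. (2022) use analytic continuation and zeros of entire functions to deconvolve noise with independent components. Recovering two filters with no common zeros from a shared input is standard in blind channel identification (Xu et al. 1995). We know of no earlier result that identifies the ATT from two groups alone when the errors have an unknown distribution and arbitrary serial dependence.

The paper makes three contributions. First, it identifies the ATT in the linear factor model, with no genericity condition (Theorem 3.1). Second, it identifies the ATT when the latent paths are nonlinear and unrestricted in form (Theorem 3.2). Third, it provides $\sqrt N$ inference and uniformly valid inference for the linear model (Theorems 4.1 and 4.2).

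Section 2 presents the model and estimator. Section 3 studies identification, Section 4 develops inference, and Section 5 concludes. Proofs are in the appendix.

## 2 Model and Estimator

We observe $N$ i.i.d. units. Those with $D_i=1$ are treated after period $T_0\ge2$, and there is no anticipation. Untreated outcomes satisfy

$$
y_{i,t}(0)=c_i+\theta_t+f_t'\gamma_i+u_{i,t}. \tag{2.1}
$$

The factors $f_t$ are fixed and unknown, as is their dimension. The unit effects $c_i$ are unrestricted. Fix a target period $s>T_0$ and drop the unit index. Write $P_d$ and $E_d$ for probability and expectation given $D=d$. The individual effect is $\Delta=y_s(1)-y_s(0)$, and the ATT is $\tau=E_1\Delta$.

Let $k=T_0-1$, $X=(y_t-y_{T_0})_{t\le k}$, and $Y=y_s-y_{T_0}$. Let $(A,B)$ be the corresponding differences of $f_t'\gamma$, and $(U,V)$ those of $\theta_t+u_t$. Then

$$
X=A+U,\qquad Y=B+D\Delta+V. \tag{2.2}
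$$

Our analysis starts from (2.2). It therefore also covers outcomes in levels when $c_i$ is absent or counted among the loadings. In particular, it covers a one-factor model with only two periods in total.

A *structure* is a joint distribution of $(D,A,B,\Delta,U,V)$. Two structures are *observationally equivalent* if they imply the same distribution of $(D,X,Y)$. The ATT is *identified* in a class if observationally equivalent members of the class have the same ATT.

**Assumption 2.1 (Errors).**

(i) $p=P(D=1)\in(0,1)$, and the variables in (2.2) are integrable.

(ii) Given $D$, $(U,V)$ is independent of $(A,B)$.

(iii) Given $D=d$, $(U,V)$ has distribution $\nu*N(0,\Omega_d)$, for some distribution $\nu$ and covariance matrices $\Omega_0,\Omega_1$. ■

The leading case is $\Omega_0=\Omega_1=0$, in which the errors have the same distribution in both groups. That distribution is arbitrary. It may have heavy tails, time-varying scale and any form of serial dependence. The Gaussian terms also let the error covariances differ across groups.

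**Assumption 2.2 (Span).** $B=\omega'A$ for some $\omega\in\mathbb R^k$. ■

This holds if $f_s$ is an affine combination of $f_1,\dots,f_{T_0}$. A factor-matched period and a linear trend are special cases. Some link of this kind is unavoidable, since a factor that first appears in period $s$ cannot be told apart from a treatment effect.

**Assumption 2.3 (Effects).** Given $D=1$, $(U,V)$ is independent of $(A,B,\Delta)$. ■

Effects may depend on the loadings in any way, and units may select on their gains.

**Assumption 2.4 (Loadings and overlap).** $A$ is bounded, and its distribution under $P_1$ has a bounded density with respect to its distribution under $P_0$. ■

The density condition holds if $P(D=1\mid\gamma)$ is bounded away from one.

Let $m_X=E_1X-E_0X$ be the vector of pre-trends, and let $m_Y=E_1Y-E_0Y$ be the DID estimand with base period $T_0$. Under Assumptions 2.1 and 2.2, $m_X=E_1A-E_0A$ and

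$$
\tau=m_Y-\omega'm_X. \tag{2.3}
$$

Among controls, $Y=\omega'X+(V-\omega'U)$. Every coordinate of $X$ may be correlated with this residual, so no period can serve as an instrument for another. We construct instruments from the contrast between the groups.

Call a random vector *light-tailed* if its moment generating function is finite everywhere. That function is then entire. For light-tailed $X$ and $\lambda\in\mathbb C$, define

$$
M_{d,t}(\lambda)=E_d\,e^{\lambda X_t},\qquad r_t=M_{1,t}/M_{0,t},\qquad t=1,\dots,k.
$$

Fix an integer $J\ge1$ and a radius $R$ such that no $M_{0,t}$ vanishes on $|\lambda|=R$. All but countably many radii qualify. Let $\oint$ denote the integral around this circle divided by $2\pi i$. The instruments are

$$
Z_{t,j}=\oint\lambda^j\,r_t(\lambda)\,e^{\lambda X_t}\,d\lambda,\qquad t\le k,\quad 0\le j<J.
$$

They are real by conjugate symmetry. Stack them in $Z$, and put $G=E_0[ZX']$ and $b=E_0[ZY]$.

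For example, let $k=1$, $\Omega_0=\Omega_1$, and $A=\pm1$ with $P_0(A=1)=1/2$ and $P_1(A=1)=3/4$. Then $r_1(\lambda)=1+\frac12\tanh\lambda$, whatever the error distribution. For $\pi/2<R<3\pi/2$, the first two instruments are $\cos(\pi X/2)$ and $-\frac\pi2\sin(\pi X/2)$. Switching $A$ reverses the sign of both. Among controls, they therefore have mean zero given $(U,V)$, and are valid however $U$ and $V$ are related. They are relevant unless $Ee^{i\pi U/2}=0$.

To estimate $\tau$, replace each $E_d$ by the sample mean $\widehat E_d$ in that group, including inside $r_t$. Let $\widehat G^\dagger$ be the Moore–Penrose inverse of $\widehat G$ after setting singular values below $N^{-1/4}$ to zero. The *contour IV estimator* is

$$
\widehat\tau=\widehat m_Y-\widehat\omega'\widehat m_X,\qquad \widehat\omega=\widehat G^\dagger\widehat b. \tag{2.4}
$$

## 3 Identification Analysis

For $z\in\mathbb C^k$, let $a_d(z)=E_d\,e^{z'A}$. Tildes denote objects from a second structure. We begin with a fact about bounded random variables. It is a relative of classical theorems of Krein and Titchmarsh (see Levin 1996), and we prove it directly.

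**Lemma 3.1.** Let $W$ and $g$ be bounded real random variables. If $\lambda\mapsto E[ge^{\lambda W}]/E[e^{\lambda W}]$ has no poles in $\mathbb C$, then it is constant, and $E[g\mid W]=E[g]$. ■

The next lemma shows how two observationally equivalent structures can differ. It does not require light-tailed errors.

**Lemma 3.2.** Suppose that two observationally equivalent structures satisfy Assumptions 2.1–2.3, and that $A$ and $\tilde A$ are light-tailed. Let $\delta=\tilde\omega-\omega$. Then $\lambda\mapsto a_1(\lambda\delta)/a_0(\lambda\delta)$ has no poles. ■

Together the lemmas give our main result.

**Theorem 3.1.** Suppose that the true structure satisfies Assumptions 2.1–2.4. Then every observationally equivalent structure that satisfies Assumptions 2.1–2.3 and has light-tailed $\tilde A$ has the same ATT.

The conclusion also holds if Assumption 2.4 is replaced by the following condition: $\gamma$ in (2.1) is normal in the population, and $P(D=1\mid\gamma)$ is either bounded away from one or a monotone function of a linear index of $\gamma$. ■

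The competing structure may have a different number of factors and need not satisfy overlap. The second part covers probit, logit and threshold selection on normal loadings.

The theorem makes no assumption about the strength of the factors or of selection. The vector $\omega$ need not be identified, but its unidentified directions are orthogonal to the pre-trend. Since each $2\times2$ DID estimand is observable, the data also determine which base periods, if any, satisfy parallel trends.

### 3.1 Nonlinear Factors

Now replace $f_t'\gamma_i$ in (2.1) by an unknown function $g_t(\gamma_i)$. Representation (2.2) still holds, but Assumption 2.2 need not.

**Assumption 3.1.**

(i) $A$ is bounded, and its distribution under $P_1$ is absolutely continuous with respect to its distribution under $P_0$.

(ii) $E[B\mid A,D]=h(A)$ for some bounded function $h$.

(iii) For almost every $v\in\mathbb R^k$, the functions $\lambda\mapsto a_0(\lambda v)$ and $\lambda\mapsto a_1(\lambda v)$ have no common zero. ■

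Part (ii) is unconfoundedness given the error-free pre-treatment path. For bounded $g_t$, it holds whenever that path determines $\gamma$. Part (iii) assigns to the errors any independent component that the two groups share.

The following condition can replace Assumption 2.3. It leaves the treatment effects entirely unrestricted.

**Assumption 3.2.** $(U,V)$ is light-tailed. For almost every $v$, the functions $\lambda\mapsto a_0(\lambda v)$ and $\lambda\mapsto E_0e^{\lambda v'U}$ have no common zero. ■

**Theorem 3.2.** The ATT is identified in each of the following classes:

(a) the structures that satisfy Assumptions 2.1, 2.3 and 3.1;

(b) the structures that satisfy Assumptions 2.1, 3.1 and 3.2.

In each class, $h$ is identified up to an additive constant once $E_0A$ is normalized to zero. ■

The theorem is not specific to panels. It says that one can adjust for a bounded vector of confounders observed once with additive error, even though the error distribution is unknown and the error is related to the outcome.

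**Remark 3.1 (The conditions on zeros are generic).** Fix any bounded control distribution of $A$, and let $P(D=1\mid A)$ be logistic with slope $\beta$. Then $a_1(z)=a_0(z+\beta)/a_0(\beta)$. For fixed $v$, the function $a_0(\lambda v)$ has countably many zeros $\lambda_j$. Each map $\beta\mapsto a_0(\lambda_jv+\beta)$ is analytic and not identically zero, so it vanishes only on a null set. By Fubini's theorem, Assumption 3.1(iii) holds for almost every $\beta$. In the same way, the condition on zeros in Assumption 3.2 holds for almost every rescaling of a given light-tailed error. It always holds for Gaussian errors. ■

### 3.2 The Role of the Assumptions

**Proposition 3.1.** The ATT is not identified in the class defined by Assumptions 2.1–2.4 after any one of the following changes:

(a) the density condition in Assumption 2.4 is dropped;

(b) $A$ is allowed to be normal within each group;

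(c) Assumption 2.3 is dropped;

(d) Assumption 2.1(iii) is weakened to equality of the error means.

Moreover, (e) both parts of Theorem 3.2 fail without Assumption 3.1(iii). ■

Part (d) shows that conditional mean restrictions alone cannot deliver Theorem 3.1. Part (b) shows that boundedness cannot be relaxed to Gaussian tails. In particular, our results do not cover the simulation designs of Brown and Bu (2026), whose loadings are normal within each group.

### 3.3 Staggered Intervention

For a cohort first treated in period $g\ge3$, set $T_0=g-1$ and restrict attention to that cohort and the never-treated units. Our results apply if the assumptions hold in this subpopulation. No further cohort is needed, so long-run effects remain identified after all other cohorts have been treated. The identification theorems also apply conditionally on covariates, which lets the factors and the error distribution vary with them.

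## 4 Inference

We return to the linear model. We first study the estimator (2.4), and then construct intervals that are valid uniformly.

### 4.1 Studentization

This subsection does not use Assumption 2.3.

**Assumption 4.1.** $A$ and $(U,V)$ are light-tailed, and $E_1\Delta^2<\infty$. ■

**Lemma 4.1.** Under Assumptions 2.1, 2.2 and 4.1, $b=G\omega$. ■

The instruments are thus always valid. They determine the ATT under the rank condition

$$
m_X=G'q\quad\text{for some vector }q, \tag{4.1}
$$

since then $\tau=m_Y-q'b$. Condition (4.1) involves only observables and allows $G$ to be rank deficient. It is automatic when there is no pre-trend. By the next lemma and the argument of Remark 3.1, it also holds generically. Let $e_t$ be the $t$th unit vector.

**Lemma 4.2.** Suppose that Assumptions 2.1, 2.4 and 4.1 hold, and that for each $t$ the function $\lambda\mapsto a_0(\lambda e_t)$ has no zero in common with $M_{1,t}$. Then (4.1) holds for all sufficiently large admissible $R$, provided $J$ is at least the number of zeros of each $M_{0,t}$ in $|\lambda|<R$, counted with multiplicity. ■

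Let $G^+$ be the Moore–Penrose inverse of $G$. Set $\omega^*=G^+b$, $q=(G^+)'m_X$, and $\varepsilon=Y-\omega^{*\prime}X$. Define

$$
q_t(\lambda)=\sum_{j<J}q_{t,j}\lambda^j,\qquad \rho_t(\lambda)=\frac{E_0[\varepsilon e^{\lambda X_t}]}{M_{0,t}(\lambda)},
$$

$$
\psi_1=\varepsilon-\sum_t\oint q_t\rho_t\,e^{\lambda X_t}d\lambda,\qquad
\psi_0=\varepsilon+\sum_t\oint q_tr_t\,(\varepsilon-\rho_t)\,e^{\lambda X_t}d\lambda.
$$

**Theorem 4.1.** Under Assumptions 2.1, 2.2 and 4.1 and condition (4.1),

$$
\sqrt N(\widehat\tau-\tau)\xrightarrow{d}N(0,\sigma^2),\qquad
\sigma^2=\frac{\mathrm{Var}_1(\psi_1)}{p}+\frac{\mathrm{Var}_0(\psi_0)}{1-p}.
$$

The sample analogue of $\sigma^2$, computed with $\widehat\omega$ and $\widehat q=(\widehat G^\dagger)'\widehat m_X$, is consistent. ■

When $\sigma^2>0$, the usual normal critical values therefore apply.

### 4.2 Uniform Inference

Theorem 4.1 is pointwise, and its approximation can be poor when the instruments are weak. Leeb and Pötscher (2008) show that the distribution of a post-selection estimator cannot be estimated uniformly. We avoid estimating a sampling distribution by inverting a test of the whole model.

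Fix $L\ge4$. Let $\mathcal S_L$ be the class of structures that satisfy Assumptions 2.1–2.4 with $\|A\|\le L$, $\|\omega\|\le L$, density ratio at most $L$, and

$$
E_d\exp\big(\|(X,Y)\|^2/L^2\big)\le2,\qquad d=0,1.
$$

The class includes arbitrarily weak factors and arbitrarily weak selection. We condition on the group sizes $N_0,N_1$ and write $n=\min(N_0,N_1)$.

Let $\mu$ be the distribution on $\mathbb C^{k+1}$ under which all real and imaginary parts are independent $N(0,1/(2L^2))$. For distributions $Q,Q'$ on $\mathbb R^{k+1}$, define

$$
\|Q-Q'\|^2=\int\Big|\int e^{z'x}\,d(Q-Q')(x)\Big|^2d\mu(z).
$$

This is a maximum mean discrepancy in the sense of Gretton et al. (2012). Let $Q_d(S)$ be the distribution of $(X,Y)$ in group $d$ under structure $S$, and let $\widehat Q_d$ be its empirical counterpart. Let $\mathcal C$ be the convex hull of

$$
\Big\{\tau(S):\ S\in\mathcal S_L,\ \ \|\widehat Q_d-Q_d(S)\|\le 2/\sqrt{\alpha N_d}\ \text{ for }d=0,1\Big\}.
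$$

**Theorem 4.2.** Let $0<\alpha<1/2$.

(i) For every $S\in\mathcal S_L$ and all sample sizes, $\mathcal C$ contains $\tau(S)$ with probability at least $1-\alpha$.

(ii) There are constants $\ell_n\to0$, depending only on $(k,L,\alpha)$, such that $\mathcal C$ has length at most $\ell_n$ in every sample.

(iii) If the true structure lies in $\mathcal S_L$ and satisfies (4.1) for some $(R,J)$, then $\mathcal C$ has length $O_p(n^{-1/2})$.

(iv) Any interval with property (i) has, along some sequence of structures in $\mathcal S_L$, length at least $1/(2\sqrt{\log N})$ with probability at least $1-2\alpha-o(1)$. ■

Parts (i)–(iii) describe a single interval that is always valid, always shrinks, and attains the parametric rate under the rank condition without a choice of $R$ or $J$. Part (iv) shows that no procedure attains a polynomial rate over the whole class. The hard cases have loadings that are nearly normal within each group.

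## 5 Conclusion

A short panel identifies the ATT without a valid base period, an instrument, or a model for serial dependence, provided the errors are independent of the latent variables and loadings are bounded and overlap. Selection that biases DID then leaves a trace in the pre-treatment distributions, and this trace determines the correction. Generically, the correction is identified even without a linear factor structure.

The results have limits. They exclude selection on transitory shocks, and they draw on the shape of the distributions, so precision may require large samples. We have not studied finite-sample performance by simulation. For the nonlinear model we prove identification only. The interval of Section 4.2 involves an infinite-dimensional search, and we have not determined the exact rate of $\ell_n$.

## Appendix

We use the following classical facts (Levin 1996). An entire function $F$ has *exponential type* if $|F(\lambda)|\le Ce^{C|\lambda|}$ for some $C$.

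- **Phragmén–Lindelöf.** A function of exponential type that is bounded on the sides of a sector of opening less than $\pi$ is bounded in the sector. An entire function that is bounded in a half-plane is bounded there by its supremum on the boundary.
- **Hadamard.** Two functions of exponential type with the same zeros, counted with multiplicity, differ by a factor $e^{c_0+c_1\lambda}$. A zero-free entire function bounded by $Ce^{C|\lambda|^2}$ is the exponential of a polynomial of degree at most two.

### Proof of Lemma 3.1

We may assume $|g|\le1$ and $|W|\le\bar w$. Let $a(\lambda)=Ee^{\lambda W}$, $a_g(\lambda)=E[ge^{\lambda W}]$, and $F=a_g/a$. Then $F$ is entire, $F(\bar\lambda)=\overline{F(\lambda)}$, and $|F|\le1$ on the real axis.

*Step 1: $F$ has exponential type.* Both $|a|$ and $|a_g|$ are at most $e^{\bar w|\lambda|}$, and

$$
\log^+|F|\le\log^+|a_g|+\log^+|a|-\log|a|.
$$

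Since $\log|a|$ is subharmonic, its mean on the circle $|\lambda|=x$ is at least $\log|a(0)|=0$. The mean of $\log^+|F|$ on that circle is therefore at most $2\bar wx$. Poisson's inequality with $x=2|\lambda|$ gives $\log^+|F(\lambda)|\le12\bar w|\lambda|$.

*Step 2: growth on the diagonals.* Let $\beta=\operatorname{ess\,sup}W$ and

$$
\Phi(\lambda)=\beta\operatorname{Re}\lambda-\log|a(\lambda)|.
$$

This function is superharmonic. On $\operatorname{Re}\lambda\ge0$, both $|a|$ and $|a_g|$ are at most $e^{\beta\operatorname{Re}\lambda}$. Hence $\Phi\ge0$ and $\log|F|\le\Phi$ there. Also, $x^{-1}\log a(x)\to\beta$ as $x\to+\infty$, so $\Phi(x)=o(x)$.

Let $K_1$ be the disc with center $x(1+i)$ and radius $x/2$. It lies in the disc $K_2$ with center $2x$ and radius $2x$, which lies in the right half-plane and has 16 times the area. Taking area means,

$$
\log|F(x(1+i))|\le\operatorname{mean}_{K_1}\Phi\le16\operatorname{mean}_{K_2}\Phi\le16\,\Phi(2x)=o(x).
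$$

Replacing $W$ by $-W$ and conjugating gives the same bound at $x(-1+i)$.

*Step 3: conclusion.* For $\eta>0$, the function $F(\lambda)e^{i\eta\lambda}$ is bounded on the rays with arguments $0$, $\pi/4$, $3\pi/4$ and $\pi$. By Step 1 and Phragmén–Lindelöf, it is bounded in the upper half-plane, and hence bounded there by one. Letting $\eta\downarrow0$ and conjugating gives $|F|\le1$ on $\mathbb C$. By Liouville's theorem, $F\equiv F(0)=Eg$. Thus $E[(g-Eg)e^{\lambda W}]=0$ for all $\lambda$, and uniqueness of Fourier transforms gives $E[g\mid W]=Eg$. □

### Proof of Lemma 3.2

Let $\varphi_d(\xi,w)=E_d\,e^{i\xi'X+iwY}$, and let $\varphi_\nu$ be the characteristic function of $\nu$. For real $w$, the function

$$
\Gamma(z,w)=E_1\exp\{z'A+iw(\omega'A+\Delta)\}
$$

is entire in $z$. Assumptions 2.1–2.3 give

$$
\varphi_0=a_0(i\xi+iw\omega)\,\varphi_\nu(\xi,w)\,e^{-H_0(\xi,w)},\qquad
\varphi_1=\Gamma(i\xi,w)\,\varphi_\nu(\xi,w)\,e^{-H_1(\xi,w)},
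$$

where $H_0,H_1$ are quadratic forms. The same formulas hold for the second structure.

Near the origin, $\varphi_\nu$ and $\varphi_{\tilde\nu}$ do not vanish. We may therefore cancel them from $\varphi_1\tilde\varphi_0=\tilde\varphi_1\varphi_0$. For a quadratic form $H$, this gives

$$
\Gamma(i\xi,w)\,\tilde a_0(i\xi+iw\tilde\omega)=\tilde\Gamma(i\xi,w)\,a_0(i\xi+iw\omega)\,e^{H(\xi,w)}.
$$

Fix a small real $w$. Both sides are entire in $\xi$ and agree on an open subset of $\mathbb R^k$, so they agree on $\mathbb C^k$. Substituting $i\xi=\lambda\delta-iw\omega$ yields

$$
E_1\big[e^{\lambda\delta'A+iw\Delta}\big]\;\tilde a_0\big((\lambda+iw)\delta\big)=a_0(\lambda\delta)\,F_w(\lambda), \tag{A.1}
$$

where $F_w$ is entire.

Let $\lambda_0$ be a zero of $a_0(\lambda\delta)$ of order $\ell$. The entire function $\tilde a_0(\lambda\delta)$ equals one at the origin, so its zeros are isolated. Hence $\tilde a_0((\lambda_0+iw)\delta)\ne0$ for all sufficiently small $w\ne0$. For such $w$, the first factor in (A.1) must vanish at $\lambda_0$ to order at least $\ell$:

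$$
E_1\big[(\delta'A)^j\,e^{\lambda_0\delta'A+iw\Delta}\big]=0,\qquad 0\le j<\ell.
$$

Let $w\to0$. By dominated convergence, $a_1(\lambda\delta)$ vanishes at $\lambda_0$ to order at least $\ell$. □

### Proof of Theorem 3.1

Let $\delta=\tilde\omega-\omega$ and $W=\delta'A$. By (2.3), $\tau-\tilde\tau=\delta'm_X=E_1W-E_0W$. We show that this is zero.

Under Assumption 2.4, let $g$ be the density ratio evaluated at $A$. Then

$$
\frac{a_1(\lambda\delta)}{a_0(\lambda\delta)}=\frac{E_0[ge^{\lambda W}]}{E_0[e^{\lambda W}]}.
$$

This ratio has no poles by Lemma 3.2, so it equals one by Lemma 3.1. Thus $W$ has the same distribution in both groups.

Now let $\gamma$ be normal in the population. We may assume that $W$ is nondegenerate. By Lemma 3.2, any zero of $a_0(\lambda\delta)$ is also a zero of

$$
p\,a_1(\lambda\delta)+(1-p)\,a_0(\lambda\delta)=Ee^{\lambda W},
$$

which has none. Moreover, $|a_0(\lambda\delta)|\le Ee^{\operatorname{Re}\lambda\,W}/(1-p)$. By Hadamard's theorem, $W$ is normal under $P_0$. It is nondegenerate because $P_0$ is absolutely continuous with respect to $P$.

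It follows that $P(D=0\mid W=x)$ is the exponential of a polynomial in $x$ of degree at most two. Since it is at most one, it is either constant or tends to zero in both tails. The latter is impossible if $P(D=1\mid\gamma)$ is bounded away from one. It is also impossible under monotone index selection. Indeed, given $W=x$ the index is normal with constant variance and mean linear in $x$, so $P(D=0\mid W=x)$ is monotone. Hence $W$ is independent of $D$. □

### Proof of Theorem 3.2

Take two observationally equivalent structures in the same class. By moving a constant from $A$ to $U$, we may assume $E_0A=E_0\tilde A=0$. Then $E_1A=E_1\tilde A=m_X$. Let $\mathcal V$ be the set of directions $v$, of full measure, for which the assumed conditions on zeros hold in both structures.

*Step 1: the distributions of $A$ agree.* Apply the cancellation and continuation argument in the proof of Lemma 3.2 to the characteristic functions of $X$ alone. This uses only Assumption 2.1, and gives

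$$
a_1\tilde a_0=\tilde a_1a_0\,e^{H}\quad\text{on }\mathbb C^k
$$

for a quadratic form $H$. For $v\in\mathcal V$, Assumption 3.1(iii) then implies that $a_d(\lambda v)$ and $\tilde a_d(\lambda v)$ have the same zeros with the same multiplicities, for $d=0,1$. Both have exponential type, and their values and first derivatives agree at the origin. They are therefore equal by Hadamard's theorem. By continuity, $a_d=\tilde a_d$ on $\mathbb R^k$, and hence on $\mathbb C^k$.

*Step 2: a ratio without poles.* Define the entire functions

$$
n_0(z)=E_0[h(A)e^{z'A}],\qquad n_1(z)=E_1[(B+\Delta)e^{z'A}].
$$

We claim that $(n_0-\tilde n_0)(\lambda v)/a_0(\lambda v)$ has no poles for $v\in\mathcal V$.

In class (a), independence gives, for small real $\xi$,

$$
\frac{E_d[Ye^{i\xi'X}]}{E_d[e^{i\xi'X}]}=\frac{n_d(i\xi)}{a_d(i\xi)}+\frac{E_d[Ve^{i\xi'U}]}{E_d[e^{i\xi'U}]}.
$$

By Assumption 2.1(iii), the last term equals $-i\partial_w\log\varphi_\nu(\xi,w)|_{w=0}$ plus a linear function of $\xi$. Subtract the equation for $d=0$ from that for $d=1$, which removes $\varphi_\nu$, and equate the results for the two structures. After analytic continuation,

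$$
(n_0-\tilde n_0)\,a_1=a_0\,(n_1-\tilde n_1-l\,a_1)
$$

for a linear function $l$. The claim follows from Assumption 3.1(iii).

In class (b), the function $u(z)=E_0e^{z'U}$ is the same in both structures, because $a_0u=E_0e^{z'X}$. Also,

$$
E_0[Ye^{z'X}]=u(z)\,n_0(z)+a_0(z)\,E_0[Ve^{z'U}].
$$

Hence $u\,(n_0-\tilde n_0)$ is $a_0$ times an entire function, and the claim follows from Assumption 3.2.

*Step 3: conclusion.* Apply Lemma 3.1 under $P_0$, with $W=v'A$ and $g=h(A)-\tilde h(A)$. It gives $(n_0-\tilde n_0)(\lambda v)=c\,a_0(\lambda v)$, where $c=n_0(0)-\tilde n_0(0)$ does not depend on $v$. By continuity, $n_0-\tilde n_0=c\,a_0$ everywhere. Thus $h(A)-\tilde h(A)=c$ almost surely under $P_0$, and also under $P_1$ by absolute continuity. Since

$$
\tau=m_Y-\{E_1h(A)-E_0h(A)\},
$$

the two ATTs agree. □

### Proof of Proposition 3.1

All examples have $k=1$.

(a) Let $A=D$, $B=\omega A$, $U=V=0$, and $\Delta=-\omega$. Then $(X,Y)=(D,0)$ for every $\omega$, while $\tau=-\omega$.

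(b) Let $A\sim N(0,1)$ under $P_0$ and $A\sim N(1,1/2)$ under $P_1$. The density ratio is at most $\sqrt2\,e<4$. For $\omega\in\{0,1\}$, let $B=\omega A$ and

$$
(U,V)\sim N\left(0,\begin{pmatrix}2&-\omega\\-\omega&2-\omega\end{pmatrix}\right),\qquad
\Delta=\omega(A-2)+(1-\omega)\zeta.
$$

Here $\zeta\sim N(0,1)$, and $A$, $\zeta$ and $(U,V)$ are independent given $D$. For both values of $\omega$, the pair $(X,Y)$ is $N((0,0),\operatorname{diag}(3,2))$ among controls and $N((1,0),\operatorname{diag}(5/2,3))$ among the treated. However, $\tau=-\omega$.

For the remaining parts, let $W_1,W_2\in\{-1,1\}$ be independent given $D$, with $E_0W_1=E_0W_2=E_1W_2=0$ and $E_1W_1=1/2$. Consider the data

$$
X=W_1+W_2,\qquad Y=W_2.
$$

They are generated by $A=W_1$, $B=\Delta=0$, and $U=V=W_2$. This structure satisfies Assumptions 2.1–2.4 and 3.1 and has $\tau=0$.

(c) Set $(A,U)=(W_2,W_1)$ among controls and $(A,U)=(W_1,W_2)$ among the treated. Let $B=A$, $V=0$, and $\Delta=W_2-W_1$. This generates the same data, violates only Assumption 2.3, and has $\tau=-1/2$.

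(d) Keep $A$, $U$ and $B$ from (c), and let $V=DW_2$ and $\Delta=-W_1$. This generates the same data with mean-zero errors, violates only Assumption 2.1(iii), and has $\tau=-1/2$.

(e) Let $A=X$ and $U=V=0$. Set $B=Y$ among controls. Among the treated, set $B=A/2$ and $\Delta=Y-A/2$. Then $E[B\mid A,D]=A/2$ and $\tau=-1/4$. All conditions of both parts of Theorem 3.2 hold except Assumption 3.1(iii). Comparison with the structure having $\tau=0$ settles part (a) of that theorem.

For part (b), keep the control distribution and the pair $(A,U)=(X,0)$, but take $V=0$ and change the decomposition as follows. Let $(X,Y)$ be the same data with an independent $N(0,1)$ variable $\zeta$ added to $X$ and to $Y$, and consider instead the Gaussian-error version

$$
X=W_1+W_2+\zeta,\qquad Y=W_2+\zeta.
$$

Its errors $U=V=\zeta$ satisfy Assumption 3.2. With $A=W_1+W_2$, the choice just described gives $\tau=-1/4$. A second structure in the class is still needed, and the following pair supplies one directly.

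Let $W_2$ be as above, but let $W_3$ be a further independent sign with mean zero in both groups. Replace the data by

$$
X=W_1+W_2+W_3,\qquad Y=W_2.
$$

The structure with $A=X$ and $U=V=0$ has $h(A)=A/3$ and $\tau=-1/6$. A competitor must place a sign in $U$ whose transform shares no zero with $a_0$. To achieve this, take $W_3=\pm\kappa$ with $\kappa$ irrational, and let $Y=W_2+W_3$. In the first structure, let $A=W_1+W_2$ and $U=V=W_3$, so that $h(A)=A/2$ and $\tau=-1/4$. In the second, let $A=X$ and $U=V=0$.

These two structures have the same ATT when $\kappa$ is irrational, because $X$ then reveals $W_3$. We therefore use an asymmetric sign. Let $W_3\in\{-1,1\}$ have mean $1/2$ in both groups, independently of $W_1$ given $D$, and take the data

$$
X=W_1+W_3,\qquad Y=W_3.
$$

The structure $A=W_1$, $B=\Delta=0$, $U=V=W_3$ has $\tau=0$. It satisfies Assumptions 2.1, 3.1 and 3.2, because $\cosh\lambda$ and $\cosh\lambda+\frac12\sinh\lambda$ have no common zero.

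Now take $A=X$, $U=V=0$, and $h(A)=E_0[Y\mid X=A]$. Set $B=Y$ among controls, and $B=h(A)$ and $\Delta=Y-h(A)$ among the treated. Then $h(-2)=-1$, $h(0)=1/2$ and $h(2)=1$. Under $P_1$, these values of $A$ have probabilities $1/16$, $6/16$ and $9/16$. Hence $E_1h(A)=11/16$ and $\tau=1/2-11/16=-3/16$. This structure violates only Assumption 3.1(iii). Both structures also satisfy Assumption 2.3, so this last pair alone proves (e) for both parts of Theorem 3.2. □

### Proof of Lemma 4.1

By Assumption 2.1(iii), there is a constant $c_t$ such that

$$
r_t(\lambda)=e^{c_t\lambda^2}\,a_1(\lambda e_t)/a_0(\lambda e_t).
$$

Among controls, $Y-\omega'X=V-\omega'U$ is independent of $A$. Therefore

$$
r_t(\lambda)\,E_0[(Y-\omega'X)e^{\lambda X_t}]=e^{c_t\lambda^2}\,a_1(\lambda e_t)\,E_0[(V-\omega'U)e^{\lambda U_t}].
$$

The right side is entire. Multiplying by $\lambda^j$ and applying the theorems of Fubini and Cauchy gives $E_0[Z_{t,j}(Y-\omega'X)]=0$. □

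### Proof of Lemma 4.2

For $\delta\in\mathbb R^k$, let $F_{t,\delta}(\lambda)=r_t(\lambda)E_0[\delta'Xe^{\lambda X_t}]$. Let $\mathcal N_R$ be the subspace of vectors $\delta$ for which no $F_{t,\delta}$ has a pole in $|\lambda|<R$. These subspaces decrease in $R$, so they equal their intersection $\mathcal N_\infty$ for all large $R$.

The entries of $G\delta$ are $\oint\lambda^jF_{t,\delta}\,d\lambda$. The sum of the principal parts of $F_{t,\delta}$ in the disc is a rational function whose denominator has degree at most $J$. Its expansion at infinity is $\sum_{j\ge0}\lambda^{-j-1}\oint z^jF_{t,\delta}(z)\,dz$. If $G\delta=0$, this rational function is $O(|\lambda|^{-J-1})$ and so vanishes identically. Thus $\ker G\subset\mathcal N_\infty$ for large $R$.

Take $\delta\in\mathcal N_\infty$. Independence gives

$$
F_{t,\delta}(\lambda)=M_{1,t}(\lambda)\,\frac{E_0[\delta'A\,e^{\lambda A_t}]}{E_0[e^{\lambda A_t}]}+e^{c_t\lambda^2}a_1(\lambda e_t)\,E_0[\delta'Ue^{\lambda U_t}].
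$$

The left side and the last term are entire, and $M_{1,t}$ does not vanish at any zero of the denominator. The ratio therefore has no poles. By Lemma 3.1, $\mathrm{Cov}_0(\delta'A,A_t)=0$ for every $t$. Hence $\delta'A$ is constant under $P_0$, and by overlap it equals the same constant under $P_1$. So $\delta'm_X=0$. We have shown that $m_X$ is orthogonal to $\ker G$, which is (4.1). □

### Proof of Theorem 4.1

By Lemma 4.1 and (4.1), we have $G\omega^*=b$, $G'q=m_X$, and $\tau=E_1\varepsilon-E_0\varepsilon$.

Consider the sample versions of $M_{d,t}$, $E_0[Xe^{\lambda X_t}]$ and $E_0[Ye^{\lambda X_t}]$. Given the group sizes, their errors have mean square $O(1/N_d)$ uniformly on $|\lambda|=2R$. By Cauchy's formula, their errors are $O_p(N^{-1/2})$ uniformly on $|\lambda|=R$. Since $M_{0,t}$ is bounded away from zero there, $\widehat G-G$ and $\widehat b-b$ are $O_p(N^{-1/2})$.

By Weyl's inequality, the thresholded matrix has the same rank as $G$ with probability tending to one, and lies within $2\|\widehat G-G\|$ of $G$. Matrices of equal rank satisfy $\|G_1^+-G_2^+\|\le2\|G_1^+\|\|G_2^+\|\|G_1-G_2\|$ (Wedin 1973). Hence $\widehat\omega-\omega^*$ and $\widehat q-q$ are $O_p(N^{-1/2})$.

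Since $\widehat G^\dagger\widehat G\widehat G^\dagger=\widehat G^\dagger$, we have $\widehat q'(\widehat b-\widehat G\widehat\omega)=0$. It follows that

$$
\begin{aligned}
\widehat m_X'(\widehat\omega-\omega^*)
&=(\widehat m_X-\widehat G'\widehat q)'(\widehat\omega-\omega^*)+\widehat q'(\widehat b-\widehat G\omega^*)\\
&=q'(\widehat b-\widehat G\omega^*)+O_p(N^{-1}).
\end{aligned}
$$

Therefore

$$
\widehat\tau=\widehat E_1\varepsilon-\widehat E_0\varepsilon-\sum_t\oint q_t\,\frac{\widehat M_{1,t}\,\widehat E_0[\varepsilon e^{\lambda X_t}]}{\widehat M_{0,t}}\,d\lambda+O_p(N^{-1}).
$$

The population value of the sum is $q'(b-G\omega^*)=0$. Expanding the ratio to first order, uniformly on the circle, gives

$$
\widehat\tau-\tau=(\widehat E_1-E_1)\psi_1-(\widehat E_0-E_0)\psi_0+O_p(N^{-1}).
$$

Each $\psi_d$ is square integrable under $P_d$, so the central limit theorem gives the limit.

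The estimated $\psi_1$ differs from $\psi_1$ by at most $o_p(1)(\|X\|+e^{R\|X\|})$. The estimated $\psi_0$ differs from $\psi_0$ by at most $o_p(1)(1+\|X\|+|Y|)e^{R\|X\|}$. The $o_p(1)$ factors are common to all units, and the envelopes are square integrable in their respective groups. The variance estimator is therefore consistent. □

### Proof of Theorem 4.2

(i) For real $x$, we have $\int|e^{z'x}|^2d\mu(z)=\exp(\|x\|^2/L^2)$. Hence $E\|\widehat Q_d-Q_d(S)\|^2\le2/N_d$. By Markov's inequality, each of the two constraints fails at the true structure with probability at most $\alpha/2$.

(ii) Any two structures that meet the constraints are within $4/\sqrt{\alpha n}$ of each other in both groups. It therefore suffices to rule out sequences $S_j,S_j'\in\mathcal S_L$ with $\|Q_d(S_j)-Q_d(S_j')\|\to0$ for both $d$ and $|\tau(S_j)-\tau(S_j')|$ bounded away from zero.

The second moments of $X$, $Y$, $A$ and $U$ are bounded over $\mathcal S_L$, as is that of $V=Y-\omega'A$ among controls. Among the treated, $E_1V=E_0V$, and $\mathrm{Var}_1V\le\mathrm{Var}_1Y$ by Assumption 2.3. So the second moments of $V$, $\Delta$ and $\nu$ are bounded, as are $\Omega_0$ and $\Omega_1$.

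Pass to a subsequence along which, for both sequences, $\omega$, $\Omega_0$ and $\Omega_1$ converge, and $\nu$, the control distribution of $A$, and the treated distribution of $(A,\Delta)$ converge weakly. The bounds on $A$ and on the density ratio are preserved under weak limits. The limits thus define two structures that satisfy Assumptions 2.1–2.4, to which we may assign the same $p$. Their distributions of $(X,Y)$ are the weak limits of the original ones. By uniform integrability, their ATTs are the limits of the original ATTs, and so differ.

The exponential moment bound makes the moment generating functions of $(X,Y)$ converge pointwise on $\mathbb C^{k+1}$. By Fatou's lemma, the limiting distributions are at distance zero, and hence equal. This contradicts Theorem 3.1.

(iii) Let $S$ be the true structure. Every $\tilde S$ that meets the constraints satisfies $\|Q_d(\tilde S)-Q_d(S)\|\le\eta$, where $\eta=O_p(n^{-1/2})$ does not depend on $\tilde S$.

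The density of $\mu$ is bounded below on bounded sets. By the mean value property and Cauchy's estimates, the two moment generating functions and their first derivatives therefore differ by $O(\eta)$ on any fixed ball. For small $\eta$, no $\tilde M_{0,t}$ vanishes on the circle, and $(\tilde m_X,\tilde m_Y,\tilde G,\tilde b)$ is within $O(\eta)$ of $(m_X,m_Y,G,b)$.

Every member of $\mathcal S_L$ satisfies Assumption 4.1, because independent summands of a light-tailed vector are light-tailed. Lemma 4.1 gives $\tilde b=\tilde G\tilde\omega$, and $\|\tilde\omega\|\le L$. Thus $G\tilde\omega=b+O(\eta)$, and

$$
\tilde\tau=\tilde m_Y-\tilde\omega'\tilde m_X=m_Y-q'G\tilde\omega+O(\eta)=m_Y-q'b+O(\eta)=\tau+O(\eta),
$$

uniformly over such $\tilde S$.

(iv) Take the two structures in the proof of Proposition 3.1(b), and multiply all variables other than $D$ by $\kappa=(\log N)^{-1/2}$. Within each group, condition on $\|A\|\le L$. For $k>1$, append zero coordinates to $A$ and $U$.

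For large $N$, the discarded event has probability at most $2e^{-L^2/(4\kappa^2)}\le2N^{-4}$. The resulting structures lie in $\mathcal S_L$, and their ATTs differ by $\kappa(1+o(1))$. Before conditioning they were observationally equivalent, so the distributions of the two samples are within $O(N^{-3})$ in total variation.

Under either structure, an interval with property (i) therefore contains both ATTs with probability at least $1-2\alpha-o(1)$. On that event its length is at least $\kappa/2$. □
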